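\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\scri}{\mathfrak{I}^{+}}
\newcommand{\bz}{\bar{\zeta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Asymptotically Shear-Free Congruences, Strong Radiation, H-Space and Analyticity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kozameh, Newman and Silva-Ortigoza constructed asymptotically shear-free null geodesic congruences from complex world-lines in $H$-space, and based on them a definition of center of mass and spin. The general existence theory behind this construction covers only weak, analytic radiation. We show that weakness is not needed. Suppose that the Bondi shear is holomorphic in a strip $|\Im u|<b$ of retarded time and decays at early and late times. Then, however large it is, every world-line that obeys an explicit bound and avoids a compact region generates a congruence that is regular on all of null infinity. A memory smaller than $b/2$ is allowed.

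Analyticity, in contrast, is exactly what is needed. Classify the shears by a weight $e^{w(|\omega|)}$ on their frequency spectrum. If $w$ grows at least linearly, every shear in the class has a regular congruence. For every other $w$, a generic shear has no $C^{1}$ congruence on any open subset of null infinity. This includes smooth, Gevrey and quasi-analytic classes.

For a spinning source we find the sharp width of the strip. The Kerr congruence with parameter $a$ survives all small perturbations if $b>2a$, and is destroyed by arbitrarily small ones if $b<2a$.
\end{abstract}

\section{Introduction}

A construction that has been tested mainly in perturbation theory can break down because the fields are too strong or because they are too rough. Which of the two matters is seldom visible at any finite order. In general relativity, the asymptotically shear-free null geodesic congruences are a case in point. Kozameh, Newman and Silva-Ortigoza \cite{KNS}, building on \cite{KN}, argued that any asymptotically flat space-time carries a family of these congruences, one for each complex world-line in Newman's $H$-space. They proposed a condition on the Weyl tensor that selects one world-line, the complex center of mass, whose imaginary part is the spin per unit mass. They assumed that the space-time is analytic or can be approximated by analytic ones.

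The program has since been carried to second order in perturbation theory. It is reviewed in \cite{ANK}, where regular congruences are said to exist in all asymptotically flat space-times. As far as we know, this statement rests on exact examples and on the existence of $H$-space for analytic shear close to its flat-space value \cite{Heaven,HNPT,AN}.

In this work we prove that the congruences exist for radiation of any strength, and we find the exact regularity that they require. In Sec.~2 we review the equations on future null infinity, $\scri$. In Sec.~3 we introduce a scale of classes of radiation data and state the main result, Theorem~\ref{main}.

The positive half is given in Sec.~4. The observation behind it is that the cut of $\scri$ associated with a distant point is steep, so that it meets a burst of radiation only in a thin band of the sphere. The good cut equation is controlled by the \emph{average} of the shear over the cut, and this average is small even when the shear is not. In Sec.~5 we prove the negative half: in every class of the scale that is wider than the analytic ones, the generic shear has no congruence, even locally. In Sec.~6 we show that a source with spin $a$ per unit mass needs a strip of analyticity of half-width $2a$. Sec.~7 contains examples. We do not solve the center-of-mass condition of \cite{KNS}. Our negative results apply to it, as they do to any rule for selecting a congruence.

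Several of the tools are borrowed. The integral form of the good cut equation comes from \cite{IKN,AN}, and the infinity of $H$-space was studied in \cite{LNT}. The obstruction of Sec.~5 is a nonlinear relative of Lewy's unsolvable equation \cite{Lewy}. The combination of small bumps with Baire category follows Jacobowitz and Treves \cite{JT}. The device of evaluating holomorphic first integrals on a non-analytic solution is used in \cite{HT,Met}. Penrose \cite{Pen} and LeBrun \cite{LeB} showed that five-dimensional twistor CR manifolds can fail to be embeddable without analyticity. That is a different question from ours, since a single congruence is a three-dimensional CR submanifold, and it can exist for non-analytic data (Sec.~7.3).

We use the ordinary retarded time $u$, with $c=1$. It differs from the time of \cite{KNS} by a factor $\sqrt2$. The equations keep their form when $u$, $L$ and $\sigma$ are multiplied by the same constant.

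\section{Review of Scri and the Shear-Free Equation}

\subsection{Direction fields on Scri}

Let $(u,\zeta)$ be Bondi coordinates on $\scri=\R\times S^2$, and put $P=1+\zeta\bz$. We write $\vec n$ for the unit vector in the direction $\zeta$, with $n_3=\cos\theta=(1-\zeta\bz)/P$, and $\langle\,\cdot\,\rangle$ for the average over the sphere. A dot denotes $\partial_u$. Writing $\zeta$ as an argument does not imply holomorphy in $\zeta$. On a quantity of spin weight $j$, the operator $\eth$ is $P^{1-j}\partial_\zeta P^{j}$.

The radiation is described by the Bondi shear $\sigma(u,\zeta)$, of spin weight 2. It is free data for the asymptotic characteristic initial value problem, which is locally solvable for smooth data \cite{Kannar}. A null geodesic congruence that meets $\scri$ transversally is described by a function $L(u,\zeta)$ of spin weight 1. It is asymptotically shear-free exactly when \cite{Aronson,KNS}
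\begin{equation}
\eth L+L\dot L=\sigma . \label{SF}
\end{equation}
From now on a \emph{congruence} means a solution of (\ref{SF}). It is \emph{regular} if it is smooth on all of $\scri$. Its twist is
\[
\Sigma=\Im\big(\eth\bar L+L\,\partial_u\bar L\big).
\]

\subsection{Good cuts}

If $\sigma$ extends holomorphically to complex $u$, one can consider the good cut equation
\begin{equation}
\eth^2X=\sigma(X,\zeta). \label{GC}
\end{equation}
Its solutions on the sphere are the points of $H$-space. The kernel of $\eth^2$ consists of the harmonics $z^0+\vec z\cdot\vec n$ with $l\le1$, and the $l\le1$ part of $X$ supplies coordinates $(z^0,\vec z)$. A world-line in $H$-space is a family $X(\tau,\zeta)$ of good cuts, holomorphic in $\tau$. The prescription of \cite{KNS} is to eliminate $\tau$ from
\begin{equation}
L=\eth X(\tau,\zeta),\qquad u=X(\tau,\zeta), \label{param}
\end{equation}
where $\eth$ acts at fixed $\tau$. When this can be done for all real $u$ and all $\zeta$, we say that the world-line \emph{generates} the congruence.

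We need the following properties of the Green function of $\eth^2$. They are verified in Appendix A.

\begin{lemma}\label{green}
There is a linear operator $\G$, defined on bounded functions $f$ of spin weight 2, such that $\G f$ is a $C^1$ function with no $l\le1$ part, $\eth^2\G f=f$, and
\[
\sup|\G f|\le\langle|f|\rangle,\qquad \sup|\eth\G f|\le C_0\sup|f|,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\subsection{A flat form of the equation}

In the chart $\zeta\in\mathbb C$ put
\[
v=Pu,\qquad \ell=L+\bz u,\qquad s=\sigma/P,
\]
and use $(v,\zeta)$ as coordinates. Subscripts denote partial derivatives in these coordinates. Define $Z=\partial_\zeta+\ell\,\partial_v$ and $\bar Z=\partial_{\bz}+\bar\ell\,\partial_v$. By Appendix B, Eq.~(\ref{SF}) and the twist become
\begin{equation}
Z\ell=\ell_\zeta+\ell\,\ell_v=s,\qquad \Im\bar Z\ell=-\Sigma/P. \label{flat}
\end{equation}
With $d^2\zeta$ the Lebesgue measure, $s\,dv\,d^2\zeta=\sigma\,du\,d^2\zeta$.

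\section{The Classes of Radiation Data}

Let $w:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Let $E_w$ be the Fr\'echet space of shears $\sigma=\int e^{i\omega u}\hat\sigma(\omega,\zeta)\,d\omega$ for which all the norms
\[
\|\sigma\|_N^2=\int e^{2w(|\omega|)}(1+|\omega|)^{2N}\,\|\hat\sigma(\omega,\cdot)\|^2_{H^N(S^2)}\,d\omega,\qquad N=0,1,2,\dots
\]
are finite. These shears are smooth and radiate finite energy. The weight $w=0$ imposes no regularity beyond smoothness. The weights $\omega^{\gamma}$ with $0<\gamma<1$ give Gevrey classes in $u$, and $\omega/\log(e+\omega)$ gives a quasi-analytic class. The weight $b\omega$ gives shears that are holomorphic in the strip
\[
S_b=\{u\in\mathbb C:|\Im u|<b\}.
\]
Truncating in $\omega$ and in the spin-weighted harmonics shows that real-analytic shears are dense in every $E_w$.

A set is \emph{residual} if it contains a countable intersection of dense open sets. In a Fr\'echet space such a set is dense, by Baire's theorem.

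\begin{theorem}\label{main}
Let $w$ be as above.

(i) If $\liminf_{\omega\to\infty}w(\omega)/\omega>0$, then every $\sigma\in E_w$, of any size, has a regular congruence generated by a world-line in $H$-space.

(ii) If $\liminf_{\omega\to\infty}w(\omega)/\omega=0$, then for all $\sigma$ in a residual subset of $E_w$, Eq.~(\ref{SF}) has no $C^1$ solution on any nonempty open subset of $\scri$.
\end{theorem}

Both parts are proved below in more general forms, which allow for memory.

Two auxiliary functions are fixed for the rest of the paper. The first, $K$, is a strictly positive Schwartz function on $\R$ whose Fourier transform is supported in $[-1,1]$. To get one, convolve a Gaussian with the squared modulus of a nonzero Schwartz function whose spectrum lies in $[-\frac12,\frac12]$. The second, $\varphi$, is a nonnegative, nonzero, smooth function of compact support on $\mathbb C$.

\section{Strong Radiation and Distant World-Lines}

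In this section $\sigma$ is smooth and bounded on $S_b\times S^2$, and holomorphic in $u$. For real $t$ define its envelope
\[
m(t)=\sup\{|\sigma(u,\zeta)|:\ |u-t|<b,\ \zeta\in S^2\}.
\]
Let $(\tau,\vec\xi(\tau))$ be a curve in $\mathbb C^4$, holomorphic for $\tau\in S_b$. We attach three numbers to it:
\[
\beta=\sup_{\tau\in S_b,\ \vec n}|\vec\xi\,'(\tau)\cdot\vec n|,\qquad
a=\sup_{t\in\R}|\Im\vec\xi(t)|,
\]
\[
M=\sup_{t\in\R}\big\langle m\big(t+\Re\vec\xi(t)\cdot\vec n\big)\big\rangle .
\]
They measure the speed, the imaginary displacement, and the mean shear on the flat-space cuts of the curve.

\begin{theorem}\label{exist}
Suppose that
\begin{equation}
2a+4M<(1-\beta)\,b. \label{cond}
\end{equation}
Then there is a family of good cuts $X(\tau,\zeta)=\tau+\vec\xi(\tau)\cdot\vec n+Y(\tau,\zeta)$, holomorphic for $\tau$ in a strip, which generates a regular congruence. Here $Y$ has no $l\le1$ part and
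\[
|Y|\le M,\qquad |\eth Y|\le C_0\sup|\sigma| .
\]
For each $\tau$, $X$ is the only good cut with this $l\le1$ part and $|Y|\le M$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Determining the cuts}

Condition (\ref{cond}) implies $\beta<1$. Put $r_0=(a+M)/(1-\beta)$. By (\ref{cond}) we can choose $r>r_0$ so close to $r_0$ that
\[
d:=b-(1+\beta)r-a-M>\frac{2M}{1-\beta}.
\]
Then $r<b$, and $\kappa:=M/d$ satisfies $\beta+2\kappa<1$.

Fix $\tau\in S_r$ and let $t=\Re\tau$. For a continuous function $Y$ on the sphere with $|Y|\le M$, put $X=\tau+\vec\xi(\tau)\cdot\vec n+Y$. Then
\[
\big|X-t-\Re\vec\xi(t)\cdot\vec n\big|\le(1+\beta)|\Im\tau|+a+M<b-d .
\]
The definition of $m$ and Cauchy's estimate on a disc of radius $d$ give
\[
|\sigma(X,\zeta)|\le m\big(t+\Re\vec\xi(t)\cdot\vec n\big),\qquad
|\dot\sigma(X,\zeta)|\le d^{-1}m\big(t+\Re\vec\xi(t)\cdot\vec n\big).
\]
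The averages of the right sides are at most $M$ and $\kappa$. By Lemma~\ref{green}, the map $Y\mapsto\G[\sigma(X,\cdot)]$ therefore sends the convex set $\{|Y|\le M\}$ into itself. It is a contraction in the sup norm, with constant $\kappa$.

A function $Y$ in this set is a fixed point exactly when it has no $l\le1$ part and $X$ solves (\ref{GC}). This proves existence and uniqueness of the cut. The bound on $\eth Y$ follows from Lemma~\ref{green}.

The iterates that start from $Y=0$ are continuous in $(\tau,\zeta)$ and holomorphic in $\tau$. They converge uniformly, so $X$ has the same properties. Since $\eth^2$ is elliptic, Eq.~(\ref{GC}) and the Schauder estimates bound all angular derivatives of $X$, locally uniformly in $\tau$. Cauchy's formula then bounds the mixed derivatives. Hence $X$ is smooth on $S_r\times S^2$.

\subsection{From the complex cuts to the real congruence}

We must solve $u=X(\tau,\zeta)$ for $\tau$. Differentiating the fixed point equation in $\tau$ gives
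\[
X'=1+\vec\xi\,'\cdot\vec n+\G[\dot\sigma(X,\cdot)X'] .
\]
Hence $\sup_\zeta|X'|\le(1+\beta)/(1-\kappa)$, and
\begin{equation}
|X'-1|\le\beta+\kappa\,\frac{1+\beta}{1-\kappa}=\frac{\beta+\kappa}{1-\kappa}<1. \label{Xprime}
\end{equation}
Since $S_r$ is convex, $X(\cdot,\zeta)$ is injective.

Choose $r_1\in(r_0,r)$ and consider the map $\tau\mapsto u+\tau-X(\tau,\zeta)$. By (\ref{Xprime}) it is a contraction. Its imaginary part has modulus at most $|\Im u|+a+\beta|\Im\tau|+M$. It therefore preserves the closed strip $|\Im\tau|\le r_1$ whenever $|\Im u|<(1-\beta)(r_1-r_0)$. For these $u$, which include all real $u$, there is a unique solution $\tau=T(u,\zeta)$. By the implicit function theorem, $T$ is smooth, and it is holomorphic in $u$.

Define $L(u,\zeta)=(\eth X)(T(u,\zeta),\zeta)$. This is a smooth field of spin weight 1 on all of $\scri$. Applying $\eth$ at fixed $\tau$ to the identity $L(X(\tau,\zeta),\zeta)=\eth X(\tau,\zeta)$ gives
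\[
\eth L+L\dot L=\eth^2X=\sigma .
\]
This proves Theorem~\ref{exist}. \qed

\subsection{Removing the restriction on the amplitude}

The shear enters (\ref{cond}) only through $M$, and $M$ can be lowered by moving the world-line. Let
\[
\mu=\limsup_{|t|\to\infty}m(t).
\]

\begin{corollary}\label{far}
Let $a_0,\beta_0\ge0$ satisfy $2a_0+4\mu<(1-\beta_0)b$. There is a compact set $\mathcal K\subset\R^4$ with the following property. Every curve with $a\le a_0$ and $\beta\le\beta_0$ whose real part $(t,\Re\vec\xi(t))$ avoids $\mathcal K$ generates a regular congruence. In particular, regular congruences exist whenever $\mu<b/4$.
\end{corollary}

\begin{proof}
Take $\mu'>\mu$ with $2a_0+4\mu'<(1-\beta_0)b$, and take $U$ with $m(t)\le\mu'$ for $|t|>U$. For $\vec x\in\R^3$, the function $t+\vec x\cdot\vec n$ on the sphere is uniformly distributed over $[t-|\vec x|,\,t+|\vec x|]$. Hence
\[
\langle m(t+\vec x\cdot\vec n)\rangle\le\mu'+\frac{U\sup|\sigma|}{|\vec x|},
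\]
and the last term can be dropped if $|t|>|\vec x|+U$. Let $\mathcal K=\{|\vec x|\le R,\ |t|\le R+U\}$. A curve whose real part avoids $\mathcal K$ has $M\le\mu'+U\sup|\sigma|/R$, so (\ref{cond}) holds if $R$ is large. For the last statement, take $\vec\xi$ constant and real with $|\vec\xi|>R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We have $w(\omega)\ge b\omega-C$ for some $b>0$. Then $e^{b|\omega|}\hat\sigma$ is integrable with values in $C^k(S^2)$, for every $k$. So $\sigma$ is smooth and bounded on $S_b\times S^2$, and holomorphic in $u$. The functions $e^{-\omega y}\hat\sigma$ with $|y|\le b$ form a compact subset of $L^1(\R;C^0(S^2))$. The Riemann--Lebesgue lemma therefore holds uniformly on the strip, and $\mu=0$. Corollary~\ref{far} applies.
\end{proof}

Radiation usually leaves a memory, so that $\sigma$ does not vanish at both ends of $\scri$ in any one frame. This case is also covered.

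\begin{corollary}\label{memory}
Suppose that $\sigma\to\eth^2\alpha_\pm$ uniformly on the strip as $\Re u\to\pm\infty$, with $\alpha_\pm(\zeta)$ real and smooth. If
\[
\sup|\eth^2(\alpha_+-\alpha_-)|<b/2,
\]
then there is a regular congruence, whatever the size of the news.
\end{corollary}

\begin{proof}
Let $\alpha=(\alpha_++\alpha_-)/2$. The supertranslated shear $\tilde\sigma(u,\zeta)=\sigma(u+\alpha,\zeta)-\eth^2\alpha$ is holomorphic in the same strip. Its limits are $\pm\eth^2(\alpha_+-\alpha_-)/2$, so it has $\mu<b/4$ and a regular congruence $\tilde L$. Then $L=\tilde L(u-\alpha,\zeta)+\eth\alpha$ solves (\ref{SF}).
\end{proof}

\begin{remark}
The contraction in Sec.~4.1 uses one point of the world-line at a time. It shows that when $\mu<b/4$, $H$-space contains a complex neighborhood of the complement of a compact set in $\R^4$. Strong radiation can spoil $H$-space only in a bounded part of this real slice.
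\end{remark}

\section{The Obstruction for Non-Analytic Shear}

We now prove a slightly more general form of Theorem~\ref{main}(ii).

\begin{theorem}\label{none}
Suppose that $\liminf w(\omega)/\omega=0$. Let $\mathcal F$ be a Fr\'echet space of shears with continuous inclusions $E_w\subset\mathcal F\subset C^\infty(\scri)$, in which the real-analytic shears are dense. Then, for all $\sigma$ in a residual subset of $\mathcal F$, Eq.~(\ref{SF}) has no $C^1$ solution on any nonempty open subset of $\scri$.
\end{theorem}

One may take $\mathcal F=E_w$, or $\mathcal F=C^\infty(\scri)$ with locally uniform convergence of all derivatives.

Every open set meets the chart $\zeta\in\mathbb C$, so we may work with (\ref{flat}). The twist of a $C^1$ solution is continuous. It is therefore either nonzero on an open set or identically zero. In each case we place $\sigma$ in one of countably many closed, nowhere dense subsets of $\mathcal F$. This proves the theorem.

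\subsection{Twisting congruences}

Let $p$ range over a countable dense set of points, let $k$ be a positive integer, and let $\epsilon=\pm1$. The equation $Z\ell=s$ is invariant under translations of $v$ and $\zeta$. We measure these from $p$, and write $\rho=(v^2+|\zeta|^2)^{1/2}$.

Define $\mathcal A(p,k,\epsilon)$ as the set of $\sigma\in\mathcal F$ for which there is a function $\ell$ on the ball $\rho\le1/k$ with these three properties:
\begin{itemize}
\item $\ell$ is $k$-Lipschitz and $|\ell|\le k$;
\item $Z\ell=s$ almost everywhere;
\item with $\ell_0=\ell(p)$ and $y=v-\ell_0\zeta-\bar\ell_0\bz$,
\begin{equation}
\epsilon\,\Im\big[(\ell-\ell_0-s(p)\zeta)\,\zeta\big]\le k\,y^2-|\zeta|^2/k. \label{peak}
\end{equation}
\end{itemize}

Suppose that $\ell$ is a $C^1$ solution near $p$ and that $\Sigma(p)\ne0$. Taylor's formula, with derivatives taken at $p$, reads
\[
\ell-\ell_0=\ell_v\,y+s(p)\,\zeta+(\bar Z\ell)\,\bz+o(\rho).
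\]
Take $\epsilon$ to be the sign of $\Sigma(p)$. By (\ref{flat}), the left side of (\ref{peak}) equals
\[
-\frac{|\Sigma(p)|}{P(p)}\,|\zeta|^2+O(|y||\zeta|)+o(\rho)|\zeta| .
\]
Since $\rho\le C(|y|+|\zeta|)$, it follows that $\sigma\in\mathcal A(p,k,\epsilon)$ for large $k$.

Each set $\mathcal A(p,k,\epsilon)$ is closed. Given a convergent sequence in it, the Arzel\`a--Ascoli theorem yields a uniformly convergent subsequence of the functions $\ell$. The bounds, the inequality (\ref{peak}) and the equation, in its weak form $\ell_\zeta+(\ell^2/2)_v=s$, all pass to the limit.

\begin{lemma}
The set $\mathcal A(p,k,\epsilon)$ has empty interior.
\end{lemma}

\begin{proof}
Otherwise its interior contains a real-analytic shear $\sigma_0$.

\emph{The perturbation.} Choose $\lambda_j\to\infty$ with $w(\lambda_j)/\lambda_j\to0$, and put
\[
\gamma_j=w(\lambda_j)+\sqrt{\lambda_j},\qquad \nu_j=\sqrt{\gamma_j\lambda_j}.
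\]
Then
\begin{equation}
\nu_j=o(\lambda_j),\qquad \gamma_j+\log\lambda_j=o(\nu_j). \label{scales}
\end{equation}
In the original coordinates, in which $p=(u_p,\zeta_p)$, define
\[
\delta\sigma_j=e^{-\gamma_j}\,K\big(\lambda_j(u-u_p)\big)\,\varphi\big(\lambda_j(\zeta-\zeta_p)\big).
\]
Its spectrum lies in $|\omega|\le\lambda_j$, so $\|\delta\sigma_j\|_N\le C_N\lambda_j^{2N}e^{-\sqrt{\lambda_j}}\to0$ for every $N$. Thus $\sigma_0+\delta\sigma_j\in\mathcal A(p,k,\epsilon)$ for large $j$. Let $\ell$ be a corresponding solution, so that $Z\ell=s_0+\delta s$. We drop the index $j$ on $\ell$ and $\delta s$. All constants below are independent of $j$.

\emph{First integrals.} Extend $s_0$ near $p$ to a holomorphic function of $(v,\zeta,\tilde\zeta)$, where $\tilde\zeta$ replaces $\bz$. For fixed $\tilde\zeta$, solve the holomorphic ordinary differential equation
\[
x''(z)=s_0(x(z),z,\tilde\zeta),\qquad x(\zeta)=v,\quad x'(\zeta)=\ell,
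\]
in which $\ell$ is for the moment an independent variable. Put $f=x(0)$ and $g=x'(0)$. These functions are defined for $|\ell|<k+1$ and small $(v,\zeta,\tilde\zeta)$. Now set $\tilde\zeta=\bz$. By construction, $f$ and $g$ are holomorphic in $\ell$ and are annihilated by $\partial_\zeta+\ell\partial_v+s_0\partial_\ell$. The flow of the differential equation preserves area, so $f_vg_\ell-f_\ell g_v=1$. With $s_*=s_0(p)$, Taylor's formula gives
\[
f=v-\ell\zeta+\tfrac12s_*\zeta^2+O(\rho^3).
\]

Substitute the solution $\ell(v,\zeta)$, and define
\[
F=f-\bar\ell_0\bz-\tfrac12\bar s_*\bz^2,\qquad Q=g .
\]
These are uniformly Lipschitz functions of $(v,\zeta)$. They satisfy $ZF=f_\ell\,\delta s$ and $ZQ=g_\ell\,\delta s$ almost everywhere. Write $\{F,Q\}=F_\zeta Q_v-F_vQ_\zeta$. Then
\begin{align}
\{F,Q\}&=(ZF)\,Q_v-F_v\,(ZQ)\nonumber\\
&=\delta s\,\big[f_\ell(g_v+g_\ell\ell_v)-(f_v+f_\ell\ell_v)g_\ell\big]=-\delta s. \label{jac}
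\end{align}

\emph{A peak function.} The expansion of $f$ gives
\[
F=y-(\ell-\ell_0)\zeta+i\Im(s_*\zeta^2)+O(\rho^3).
\]
In particular $F=y+O(\rho^2)$. Let $h(z)=i\epsilon z-(k+1)z^2$. Then
\begin{align*}
\Re h(F)&=\epsilon\Im\big[(\ell-\ell_0-s_*\zeta)\zeta\big]-(k+1)y^2+O(\rho^3)\\
&\le-y^2-|\zeta|^2/k+|\delta s(p)|\,|\zeta|^2+O(\rho^3),
\end{align*}
by (\ref{peak}). Since $\delta s(p)\to0$, there are $c,\rho_0>0$ such that for all large $j$
\begin{equation}
\Re h(F)\le-c\rho^2\qquad\text{for }\rho\le\rho_0. \label{decay}
\end{equation}

\emph{The contradiction.} Let $\chi$ be a smooth cutoff, supported in $\rho<\rho_0$ and equal to 1 for $\rho\le\rho_0/2$. For Lipschitz functions $E$ and $Q$ we have $\int\chi\{E,Q\}=-\int E\{\chi,Q\}$, as one sees by smoothing $Q$ and integrating by parts. Take $E=e^{\nu_jh(F)}$ and use (\ref{jac}):
\begin{equation}
\nu_j\int\chi\,h'(F)\,e^{\nu_jh(F)}\,\delta\sigma_j\,du\,d^2\zeta=\int e^{\nu_jh(F)}\{\chi,Q\}\,dv\,d^2\zeta . \label{identity}
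\end{equation}
By (\ref{decay}), the right side is $O(e^{-c\rho_0^2\nu_j/4})$.

On the left, rescale $u-u_p$ and $\zeta-\zeta_p$ by $\lambda_j$. At a fixed rescaled point $F=O(1/\lambda_j)$. By (\ref{scales}), the factor $\chi h'(F)e^{\nu_jh(F)}$ then tends to $i\epsilon$. By (\ref{decay}) it is uniformly bounded. Dominated convergence shows that the left side of (\ref{identity}) equals
\[
\nu_j\,\lambda_j^{-3}\,e^{-\gamma_j}\Big(i\epsilon\int K\,du\int\varphi\,d^2\zeta+o(1)\Big).
\]
By (\ref{scales}) its modulus is $e^{-o(\nu_j)}$. This contradicts the bound on the right side.
\end{proof}

\subsection{Twist-free congruences}

Suppose that $\ell$ is a $C^1$ solution with $\Im\bar Z\ell=0$ on an open set. This is the Frobenius condition for the total differential equation $dx=\ell(x,\zeta)\,d\zeta+\bar\ell(x,\zeta)\,d\bz$. Hence there is a \emph{real} $C^2$ function $x(\zeta)$ on a disc with $x_\zeta=\ell(x,\zeta)$. By (\ref{flat}),
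\begin{equation}
x_{\zeta\zeta}=s(x(\zeta),\zeta). \label{realcut}
\end{equation}
Let $D$ be a disc with rational center and radius. Let $\mathcal B(D,k)$ be the set of $\sigma\in\mathcal F$ for which (\ref{realcut}) has a real solution with $\|x\|_{W^{2,\infty}(D)}\le k$. Our shear lies in one of these sets. They are closed, again by compactness.

\begin{lemma}
The set $\mathcal B(D,k)$ has empty interior.
\end{lemma}

\begin{proof}
Suppose that $\sigma_0$ is an interior point. Then for some $N$, the set contains $\sigma_0+\delta\sigma$ whenever $\delta\sigma\in E_w$ and $\|\delta\sigma\|_N$ is small enough. Let $\chi(\zeta)$ be a smooth cutoff of compact support, equal to 1 on $D$, and take
\[
\delta\sigma_j=i\,j^{-N-1}K(u)\,\chi(\zeta)\cos(j\Re\zeta).
\]
Then $\|\delta\sigma_j\|_N=O(1/j)$, while the functions $s_j=(\sigma_0+\delta\sigma_j)/P$ are bounded in $C^{N+1}$ on $[-k,k]\times\bar D$. For large $j$ let $x$ be a corresponding solution, and put $S(\zeta)=s_j(x(\zeta),\zeta)$.

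Since $x$ is real, $x_{\zeta\zeta}=S$ and $x_{\bz\bz}=\bar S$. Any derivative of order at least three contains $\partial_\zeta^2$ or $\partial_{\bz}^2$. So each derivative of $x$ of order $n\ge3$ is a derivative of $S$ or $\bar S$ of order $n-2$. By induction, $x$ is smooth, and it is bounded in $W^{N+3,\infty}(D)$ uniformly in $j$.

The function $S_{\bz\bz}=x_{\zeta\zeta\bz\bz}$ is real. With $\partial_1=\partial/\partial\Re\zeta$, we therefore have $\Im\partial_1^N S_{\bz\bz}=0$. Expand this derivative of order $N+2$. All terms are bounded uniformly in $j$, except the one in which every derivative falls on the cosine. That term is
\[
\frac{i\,j}{4P}\,K(x/P)\,\cos^{(N+2)}(j\Re\zeta).
\]
It is purely imaginary. Because $K>0$, its supremum on $D$ tends to infinity with $j$. This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{none}, and with it that of Theorem~\ref{main}.

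\begin{remark}
Approximation by analytic data does not rescue the construction. Let $\sigma$ lie in the residual set, and let analytic shears converge to it. However their congruences are selected, they cannot converge in $C^1$ on any open set, because the limit would solve (\ref{SF}).
\end{remark}

\section{Spin and the Width of the Strip}

The world-lines of Corollary~\ref{far} can be taken real, and they are far from the source. The complex center of mass has instead an imaginary part fixed by the spin. For the Kerr metric with parameter $a>0$ we have $\sigma=0$, and with a suitable orientation the world-line is $(\tau,0,0,ia)$. It generates the principal null congruence
\[
L_a=ia\,\eth\cos\theta=-2ia\bz/P .
\]
We ask how much analyticity is needed for this congruence to persist.

\begin{theorem}\label{kerr}
Let $a>0$.

(i) If $b>2a$, every smooth shear that is holomorphic in $S_b$ and has $\sup|\sigma|<(b-2a)/4$ there has a regular congruence with
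\[
|L-L_a|\le C_0\sup_{S_b\times S^2}|\sigma| .
\]

(ii) If $0\le b<2a$, there are numbers $\eta,U>0$ and shears $\sigma_\nu$, entire in $u$, which tend to $0$ in $E_{b\omega}$ as $\nu\to\infty$ and have the following property. For large $\nu$, Eq.~(\ref{SF}) with $\sigma=\sigma_\nu$ has no $C^1$ solution on $|u|\le U$ with $|L-L_a|\le\eta$.
\end{theorem}

Part (ii) assumes no bound on the derivatives of $L$. It also shows that the coefficient $2$ in (\ref{cond}) cannot be lowered.

\begin{proof}
Part (i) is Theorem~\ref{exist} for $\vec\xi=(0,0,ia)$, which has $\beta=0$ and $M\le\sup|\sigma|$. We turn to (ii).

\emph{A conservation law.} Let $L$ be a $C^1$ solution, and put
\[
f=v-\ell\zeta=u-L\zeta .
\]
By (\ref{flat}), $Zf=-\zeta s$. For an entire function $\Psi$ define
\begin{align*}
A&=\frac{\Psi'(f)-\Psi'(v)}{\zeta}=-\ell\int_0^1\Psi''(v-t\ell\zeta)\,dt,\\
B&=\frac{\ell\,\Psi'(f)}{\zeta}+\frac{\Psi(f)-\Psi(v)}{\zeta^2}=-\ell^2\int_0^1t\,\Psi''(v-t\ell\zeta)\,dt .
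\end{align*}
This is an entropy--flux pair, in the language of conservation laws. The integral expressions show that $A$ and $B$ are $C^1$ across $\zeta=0$. Differentiating the other expressions, and using $f_v=1-\zeta\ell_v$, we find
\begin{equation}
A_\zeta+B_v=\Psi''(f)\,\frac{Zf}{\zeta}=-s\,\Psi''(f). \label{law}
\end{equation}

\emph{Choice of constants.} Fix $b<b_1<b_2<b_3<2a$. For the Kerr congruence, $\Im f=2a|\zeta|^2/P$, which tends to $2a$ as $\zeta\to\infty$. We can therefore choose $R$ large and then $\eta$ small so that $|L-L_a|\le\eta$ implies
\[
\Im f\ge b_3\qquad\text{on the annulus } R\le|\zeta|\le2R .
\]
It also implies $|f-u|\le D:=2R(a+\eta)$ for $|\zeta|\le2R$. Let
\[
h(z)=iz-c_0z^2,\qquad c_0=(b_3-b_2)/D^2,\qquad \Psi=e^{\nu h}.
\]
For $|\Im z|\le D$ we have
\[
\Re h(z)\le-\Im z+(b_3-b_2)-c_0(\Re z)^2 .
\]
Hence $\Re h(f)\le-b_2$ on the annulus.

For $|\zeta|\le2R$, each point $z$ of the segment from $v$ to $f$ satisfies $|\Im z|\le D$ and $|\Re z|\ge|v|/(1+4R^2)-D$. So there is a $V$, depending only on the constants chosen so far, such that $\Re h\le-b_2$ on this whole segment when $|v|\ge V$. Set $U=V+1$.

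\emph{An upper bound.} Suppose that $L$ is a $C^1$ solution on $|u|\le U$ with $|L-L_a|\le\eta$. Take smooth cutoffs $\chi(\zeta)$ and $\psi(v)$, equal to 1 for $|\zeta|\le R$ and $|v|\le V$, and supported in $|\zeta|<2R$ and $|v|<U$. Multiply (\ref{law}) by $\chi\psi$ and integrate by parts. Then integrate the term containing $\Psi'(v)$ by parts once more in $v$. The result is
\[
\int\chi\psi\,\sigma\,\Psi''(f)\,du\,d^2\zeta
=\int\Big(\frac{\chi_\zeta}{\zeta}\big[\psi\,\Psi'(f)+\psi'\,\Psi(v)\big]+\chi\,\psi'B\Big)dv\,d^2\zeta .
\]
Each term on the right is supported on the annulus or in $|v|\ge V$. Using the integral expression for $B$, we obtain for $\nu\ge1$
\begin{equation}
\Big|\int\chi\psi\,\sigma\,\Psi''(f)\,du\,d^2\zeta\Big|\le C\nu^2e^{-b_2\nu}, \label{upper}
\end{equation}
with $C$ independent of $\nu$, $\sigma$ and $L$.

\emph{The perturbation.} Take
\[
\sigma_\nu=e^{-b_1\nu}\,e^{-i\nu u}\,K(u)\,\varphi(\nu^2\zeta).
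\]
Its spectrum lies in $|\omega+\nu|\le1$. In $E_{b\omega}$ we therefore have $\|\sigma_\nu\|_N\le C_N\nu^{3N}e^{-(b_1-b)\nu}\to0$. On its support $\zeta=O(\nu^{-2})$, so $f=u+O(\nu^{-2})$ for every admissible $L$. There, for $|u|\le U$,
\[
e^{-i\nu u}\,\Psi''(f)=\nu^2e^{-c_0\nu u^2}\big[(i-2c_0u)^2+O(1/\nu)\big].
\]
The integral in (\ref{upper}) thus equals
\[
-\nu^{-5/2}e^{-b_1\nu}\Big(K(0)\sqrt{\pi/c_0}\int\varphi\,d^2\zeta+o(1)\Big).
\]
Since $b_1<b_2$, this contradicts (\ref{upper}) for large $\nu$.
\end{proof}

\begin{remark}
The number $2a$ has a simple meaning. The Kerr good cut $u=\tau+ia\cos\theta$ that is real at the south pole has $\Im u=2a$ at the north pole. The real congruence at one pole therefore depends on the shear at the other pole, continued a distance $2a$ into the complex plane.
\end{remark}

\begin{remark}
Consider any rule that assigns a congruence to the asymptotic data and gives $L_a$ for the Kerr metric, such as the center-of-mass condition of \cite{KNS}. If $b<2a$, it cannot be both defined for all small shears in $E_{b\omega}$ and continuous at the Kerr data, even in the sense of locally uniform convergence of $L$.
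\end{remark}

\section{Examples}

\subsection{A pulse of arbitrary amplitude}

Move the singularity of a shear of Sparling--Tod type \cite{ST} off the real axis:
\[
\sigma=\frac{q\,(\eth\cos\theta)^2}{(u+iT)^3},\qquad q\in\mathbb C,\quad T>0 .
\]
With $b=T/2$ we have $m(t)\le8|q|(t^2+T^2)^{-3/2}$, so $\int m\,dt\le16|q|/T^2$. A real static world-line at distance $R$ has $a=\beta=0$ and
\[
M\le\frac1{2R}\int m\,dt\le\frac{8|q|}{T^2R}.
\]
By Theorem~\ref{exist} it generates a regular congruence as soon as $R>64|q|/T^3$. The same conclusion holds for any shear with the same bound on its envelope, whatever its angular dependence.

\subsection{A burst with memory}

Let $\alpha(\zeta)$ be real and smooth, let $0<b<\pi T/2$, and take
\[
\sigma=\tfrac12\tanh(u/T)\,\eth^2\alpha+\sigma_1,\qquad\sigma_1\in E_{b\omega}.
\]
If $\sup|\eth^2\alpha|<b/2$, Corollary~\ref{memory} gives a regular congruence for every $\sigma_1$. The radiated energy is unrestricted.

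\subsection{Non-analytic shears that have congruences}

Let $H(u)$ be any smooth, bounded complex function, and let $k>2\sup|H|$. Since $\eth^2\cos\theta=0$, the pair
\[
\sigma=\dot H\,(\eth\cos\theta)^2,\qquad L=\sqrt{k+2H}\;\eth\cos\theta
\]
satisfies (\ref{SF}) on all of $\scri$. So Theorem~\ref{none} cannot be extended from generic shears to all non-analytic ones. The example also shows that a test on an axially symmetric quadrupole wave can miss the obstruction entirely.

\section{Conclusion}

We have replaced the claim that every asymptotically flat space-time has asymptotically shear-free congruences by three precise statements.

1. For analytic radiation with decaying shear, or with a memory less than half the half-width $b$ of the strip, regular congruences exist on all of $\scri$. They come from world-lines in $H$-space, as proposed in \cite{KNS}, and no bound on the amplitude is needed.

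2. In every wider class of the scale $E_w$, the generic shear has no congruence at all. For such data there is no complex center-of-mass congruence to select.

3. Near the Kerr metric the required analyticity is set by the spin. The critical half-width is $2a$.

Several questions remain open. We do not know whether the bound on the memory can be removed, or what happens at $b=2a$. We have not shown that every regular congruence comes from a world-line. Finally, for strong radiation Corollary~\ref{far} gives no information inside the compact region $\mathcal K$, through which a center-of-mass world-line would be expected to pass.

\section*{Appendix A}

We prove Lemma~\ref{green}. With $P'=1+\zeta'\bz'$, the Green function of \cite{IKN} is
\[
G(\zeta,\zeta')=\frac{\zeta-\zeta'}{\bz-\bz'}\,\frac{(1+\bz\zeta')^2}{PP'},\qquad
\G f(\zeta)=\frac1{4\pi}\oint G(\zeta,\zeta')f(\zeta')\,dS' .
\]
The Cauchy--Schwarz inequality gives $|G|\le1$, which is the first bound. Since $dS=4\,d^2\zeta/P^2$,
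\[
P\,\G f=\frac1\pi\int\frac{\zeta-\zeta'}{\bz-\bz'}\;\frac{(1+\bz\zeta')^2}{P'^2}\;\frac{f(\zeta')}{P'}\,d^2\zeta' .
\]
The second factor commutes with $\partial_\zeta$ and equals 1 at $\zeta=\zeta'$. Also $\partial_\zeta^2(\zeta/\bz)=\pi\delta$. Hence $\partial_\zeta^2(P\,\G f)=f/P$. Because $\eth^2X=P\,\partial_\zeta^2(PX)$ for spin weight 0, this says that $\eth^2\G f=f$ in the chart.

Consider a rotation $\zeta\mapsto(c_1\zeta+c_2)/J$, where $J=\bar c_1-\bar c_2\zeta$ and $|c_1|^2+|c_2|^2=1$. It multiplies $G$ by $(\bar J'/J')^2$ and $f(\zeta')$ by the inverse factor. Thus $\G$ commutes with rotations, and the equation holds on the whole sphere. By Schur's lemma, $\G$ preserves the degree $l$ of a harmonic. Harmonics of spin weight 2 have $l\ge2$, so $\G f$ has no $l\le1$ part.

Finally, the $L^4$ elliptic estimate for $\eth^2$ bounds $\G f$ in $W^{2,4}(S^2)$ by a constant times $\sup|f|$. The embedding $W^{2,4}\subset C^1$ gives the second bound.

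\section*{Appendix B}

We verify (\ref{flat}). In the coordinates $(u,\zeta)$, the operator $\partial_\zeta$ at fixed $v$ becomes $\partial_\zeta-(\bz u/P)\partial_u$, and $\partial_v=P^{-1}\partial_u$. Hence $Z=\partial_\zeta+(L/P)\partial_u$. Using $\eth L=P\partial_\zeta L+\bz L$ and $\eth\bar L=P\partial_\zeta\bar L-\bz\bar L$, we get
\[
Z\ell=\frac{\eth L+L\dot L}{P},\qquad
Z\bar\ell=\frac{\eth\bar L+L\,\partial_u\bar L}{P}+\frac{\zeta L+\bz\bar L}{P}+u .
\]
The last two terms are real, and $\bar Z\ell$ is the complex conjugate of $Z\bar\ell$.

\end{document}
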